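# On the Query Complexity of Near-Perfect Cake Cutting: From Consensus Splitting to Super Envy-Freeness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many Robertson–Webb queries are needed to divide a cake among $n$ agents so that everyone values every piece within $\epsilon$ of $1/n$, with no limit on the number of cuts. Such $\epsilon$-perfect allocations are a basic subroutine in fair division, including in recent envy-free protocols. They can be found with $O(n^3\log(n/\epsilon))$ queries. The lower bounds known to us are $\Omega(n^2)$ and $\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$.

We show that the upper bound is essentially optimal in both parameters at once. For an absolute constant $C$ and every $\epsilon\le n^{-C}$, any protocol needs
$$\Omega\!\left(\frac{n^3\log(1/\epsilon)}{\log(n\log(1/\epsilon))}\right)$$
queries. This holds even if the protocol is randomized and may fail half of the time, and even if all densities lie in $[2/3,4/3]$. More generally, splitting $m$ measures into $n$ near-equal parts costs $m^2n\log(1/\epsilon)$, up to the same kind of logarithmic factor.

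We then apply this to the approximate Complement Linearly Bounded hierarchy ($\delta$-CLB-$k$) of Mehra and Psomas, which leads from proportionality to super envy-freeness. Every level can be computed with $O(n^3\log(n/\delta))$ queries, improving their $\tilde O(n^6/\delta)$ bound. For small $\delta$, every level $k\ge3$ obeys the lower bound above. For protocols that never err, level $k=2$ already needs $\Omega(n^3)$ queries at $\delta=1/n^2$.

## 1 Introduction

In cake cutting [Ste48], $n$ agents share the interval $[0,1]$. Agent $i$ values its subsets by a probability measure $V_i$, which a protocol can access only through the evaluation and cut queries of Robertson and Webb [RW98, WS07]. The basic question about a fairness notion is how many queries it takes.

For *proportionality*, the deterministic answer is $\Theta(n\log n)$ [EP84, EP11]. For *envy-freeness*, the tower bound of Aziz and Mackenzie [AM16] was recently replaced by polynomial bounds [MS26, FH26, Azi26], and the lower bound is $\Omega(n^2)$ [Pro09, FH26].

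Slightly stronger requirements have no bounded protocol. This is true of *perfection*, where $V_i(A_j)=1/n$ for all $i,j$ [RW98, PW17]. Mehra and Psomas [MP25] showed that it is true already at the second level of a hierarchy, CLB-$k$, that starts at proportionality and ends at super envy-freeness. For all these notions the meaningful question is the cost of approximation.

That cost matters beyond the notions themselves. Both algorithms of [MP25] begin by computing a near-perfect partition. The envy-free protocols of Psomas [Pso26] and Aziz [Azi26] repair envy using shares that all agents value nearly alike. The best method for such tasks, due to Alon and Graur [AG21], makes about $n^2\log(1/\epsilon)$ cuts and has all $n$ agents evaluate each of them.

One could hope to do much better. Only $n(n-1)$ cuts are needed in the end [Alo87], so perhaps most agents could ignore the intermediate ones. A cut query solves one equation exactly, so perhaps precision could improve faster than geometrically. In this paper we show that such ideas save at most a logarithmic factor.

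### 1.1 Our contributions

We work with *consensus splitting*: given $m$ measures, find $n$ pieces that each measure values within $\epsilon$ of $1/n$. The case $m=n$ is $\epsilon$-perfection, and $n=2$ is consensus halving. Write
$$\ell(n,\epsilon)=\frac{\log(1/\epsilon)}{\log(n\log(1/\epsilon))}.$$

| Problem | Upper bound | Lower bound | The lower bound applies to |
|---|---|---|---|
| $\epsilon$-splitting | $O(m^2n\log\frac{mn}{\epsilon})$ [AG21, Azi26] | $\Omega(m^2n\,\ell(mn,\epsilon))$ | randomized protocols, $\epsilon\le(mn)^{-C}$ |
| $\epsilon$-perfect | $O(n^3\log\frac n\epsilon)$ [AG21, Azi26] | $\Omega(n^3\ell(n,\epsilon))$ | randomized protocols, $\epsilon\le n^{-C}$ |
| $\delta$-CLB-$k$, $k\ge3$ | $O(n^3\log\frac n\delta)$ | $\Omega(n^3\ell(n,\delta))$ | randomized protocols, $\delta\le n^{-C}$ |
| $\delta$-CLB-$2$ | $O(n^3\log\frac n\delta)$ | $\Omega(n^3)$ | zero-error protocols, $\delta\le n^{-2}$ |

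In Section 3 we show that $\delta$-CLB-$3$ encodes consensus splitting for $\Omega(n)$ independent measures. The reduction in [MP25] uses two measures. That suffices for unboundedness, but it does not capture the dependence on $n$.

In Section 4 we give the upper bound for $\delta$-CLB-$n$. It is a short combination of known tools, included so that the lower bounds have a match.

In Section 5 we prove our main result, Theorem 5.1. The hard valuations are uniform plus $H$ layers of independent Gaussian noise, each much finer and weaker than the previous one. A successful protocol must cancel about $mn$ noise terms in every layer. Three ideas turn this into a query bound.

1. We place a *landmark* wherever about $m/2$ queries accumulate. A protocol with $T$ queries creates only $O(T/m)$ landmarks, and a successful output must essentially cut at landmarks.
2. In each layer, a spanning tree ordered by creation time identifies $n-1$ tests. Each test involves noise that half of the agents had not revealed when the relevant cuts were fixed.
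3. The data needed to specify the tests, in all layers together, has size proportional to the number of landmarks. Saving the factor $H$ here is what makes the bounds in $n$ and in $\epsilon$ multiply.

A union bound then shows that $\Omega(mnH)$ landmarks are necessary. We finish with a separate, elementary argument for $\delta$-CLB-$2$.

Our results do not settle the complexity of envy-freeness, and our lower bounds do not apply to it. They do show that a subcubic envy-free protocol cannot call a general near-perfect division routine on all agents at precision $n^{-C}$. We also leave open the remaining logarithmic factor and precisions coarser than those in the table. Our constant $C$ is large.

### 1.2 Related work

Brânzei and Miltersen [BM15] find $\epsilon$-perfect allocations with $O(n^3/\epsilon)$ queries. Alon and Graur [AG21] obtain logarithmic dependence on $1/\epsilon$ using an oracle for the sum of the measures. Aziz [Azi26] implements their method with individual queries by cutting at weighted medians.

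On the negative side, Procaccia and Wang [PW17] prove a deterministic $\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$ bound for $\epsilon$-equitability, and hence for $\epsilon$-perfection. Brânzei and Nisan [BN22] prove $\Theta(\log(1/\epsilon))$ for two agents when the number of cuts must be minimum. Procaccia's active-interval argument [Pro09] gives $\Omega(n^2)$, because each agent must certify her value for each piece. Our proof for $\delta$-CLB-$2$ builds on that argument.

For envy-freeness, Ye and Bai [YB26] gave a single-exponential protocol. Mackenzie and Suzuki [MS26] gave the first polynomial expected bound, and Aziz [Azi26] gave a deterministic $O(n^6\log n)$ bound. Farhadi and Hajiaghayi [FH26] extended the quadratic lower bound to randomized protocols that may fail.

Two ingredients of our main proof are borrowed from elsewhere. The noise is a variant of the Lévy–Ciesielski construction of Brownian motion, and the landmark rule is the node-splitting rule of B-trees [BMc72].

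## 2 Preliminaries

The cake is $[0,1]$, and a *piece* is a finite union of intervals. We write $|A|$ for the length of a piece $A$. A valuation is a probability measure with a density. An allocation $A=(A_1,\dots,A_n)$ is a partition of the whole cake into pieces, and $A_S=\bigcup_{j\in S}A_j$.

If $V$ has density at most $2$, its *mirror* is the valuation $V^-(A)=2|A|-V(A)$.

### 2.1 Robertson–Webb model

The query $\mathrm{Eval}_i(x,y)$ returns $V_i([x,y])$. The query $\mathrm{Cut}_i(x,v)$ returns the least $y$ with $V_i([x,y])=v$. Computation is free.

Let $F_i(x)=V_i([0,x])$. Each query can be simulated by two *basic queries*. A basic query either evaluates $F_i$ at a given $y$, or finds the least $y$ at which $F_i$ takes a given value. In both cases we call $y$ the *point* of the query.

The *cost* of a run is the number of queries plus the number of cuts in the output. If the output cuts at query points, as is customary, the cost is within a constant factor of the number of queries. For protocols that may fail, some charge for cuts is necessary: when densities are bounded, dealing out very thin slices at random needs no queries at all.

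A protocol is *zero-error* if its output is correct on every instance and for every outcome of its coins. For such protocols the charge makes no difference.

**Observation 2.1.** For each problem defined below, a zero-error protocol can be assumed to cut only at query points.

*Proof.* For each interval $I$ between consecutive query points, choose a subinterval $I'$ that lies in one output piece, and reassign all of $I$ to that piece.

To see that the new allocation is correct, move a fraction $1-\rho$ of each agent's mass in each $I$ into $I'$. For $\rho>0$ no answer changes, so the original output is correct on the modified instance. As $\rho\to0$, its values tend to the true values of the new allocation. All our requirements are closed conditions on these values. ∎

### 2.2 Fairness notions

An allocation is **proportional** if $V_i(A_i)\ge1/n$ for all $i$.

**Definition 2.2.** An **$\epsilon$-splitting** of $V_1,\dots,V_m$ into $n$ pieces is an allocation with $|V_i(A_j)-1/n|\le\epsilon$ for all $i\in[m]$ and $j\in[n]$. When $m=n$ it is called **$\epsilon$-perfect**.

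**Definition 2.3** ([MP25]). An allocation among $n$ agents is **$\delta$-CLB-$k$** if it is proportional and, whenever $2\le|S|\le k$ and $i\in S$,
$$V_i(A_{[n]\setminus S})\le(1+\delta)\frac{n-|S|}{n}.$$

For $\delta=0$ and $k=n$ this is super envy-freeness: $V_i(A_j)\le1/n$ for all $j\ne i$ [MP25]. Since allocations are complete, the definition implies
$$V_i(A_S)\ge\frac{|S|}{n}-\delta\qquad(i\in S,\ |S|\le k).\tag{1}$$

## 3 Relations Between Fairness Notions

As noted in [MP25], a proportional $(\delta/n)$-perfect allocation is $\delta$-CLB-$n$. We prove a converse that needs only the third level of the hierarchy.

**Theorem 3.1.** Let $n\ge4m+1$, and let $V_1,\dots,V_m$ have densities at most $2$. For each $t\in[m]$, create two agents $p_t,p'_t$ with valuation $V_t$ and two agents $q_t,q'_t$ with valuation $V_t^-$. Give the remaining $n-4m$ agents the uniform valuation. Then every $\delta$-CLB-$3$ allocation is a $33n\delta$-splitting of $V_1,\dots,V_m$.

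*Proof.* Put $x_j=|A_j|-1/n$ and $\eta=3n\delta$. We first show that $|x_j|\le\eta$ for all $j$.

Apply (1) to both members of $\{p_t,q_t\}$ and average. This gives $x_{p_t}+x_{q_t}\ge-\delta$, and likewise for $\{p'_t,q'_t\}$. Proportionality gives $x_u\ge0$ for each uniform agent $u$. These pairs and singletons partition the agents, and $\sum_jx_j=0$. So the sum over each pair or singleton is at most $n\delta$.

Fix a uniform agent $u$. For $j\neq u$, applying (1) to $u$ and $\{u,j\}$ gives $x_j\ge-\delta-x_u\ge-2n\delta$. The upper bound on the pair sums then gives $x_j\le3n\delta$.

Now fix $t$, drop it from the agents' names, and put $y_j=V_t(A_j)-|A_j|$. Agents $p,p'$ value $A_j$ at $1/n+x_j+y_j$, and agents $q,q'$ value it at $1/n+x_j-y_j$. By (1):

- Agent $q$ and the set $\{p,q\}$ give $y_p+y_q\le3\eta$.
- Agent $p$ and the set $\{p,q,q'\}$ give $y_p+y_q+y_{q'}\ge-4\eta$. Hence $y_{q'}\ge-7\eta$.
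- For $j\ne q'$, agent $q'$ and the set $\{q',j\}$ give $y_j\le3\eta-y_{q'}\le10\eta$.

Also $y_{q'}\le\eta$, by proportionality. Exchanging the roles of $V_t$ and $V_t^-$ gives $y_j\ge-10\eta$ for all $j$. Therefore $|V_t(A_j)-1/n|\le11\eta=33n\delta$. ∎

## 4 An Algorithm for $\delta$-CLB-$n$

We first recall the splitting method of [AG21], in the implementation of [Azi26].

**Lemma 4.1.** Let $w_1,\dots,w_n\ge0$ sum to $1$. With $O(m^2n\log(mn/\epsilon))$ queries, one can deterministically find an allocation with $|V_i(A_j)-w_j|\le\epsilon$ for all $i,j$. Every agent's value of every interval of the allocation is known at the end.

*Proof.* Maintain a partition into intervals and a fractional assignment of them that gives piece $j$ value exactly $w_j$ under every $V_i$. Start with the single interval $[0,1]$. An interval assigned wholly to one piece is frozen, and the others are *live*. Let $\mu=\sum_iV_i$.

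In each round, ask every agent to halve each live interval $I$. Cut $I$ at a median of these marks, weighting agent $i$ by $V_i(I)$, and have all agents evaluate the two parts. Agents carrying at least half of the weight have at least half of their value on the left, and the same holds on the right. So each part has $\mu$-mass at most $\frac34\mu(I)$.

Both parts inherit the fractions of $I$. Now move to a basic feasible assignment of the live intervals. There is one equation per interval and $mn$ further equations, so at most $mn$ intervals remain live.

A round costs $O(m^2n)$ queries. After $r$ rounds the live intervals have total $\mu$-mass at most $m^2n(3/4)^r$. Once this is at most $\epsilon$, assign them arbitrarily. ∎

Exact proportionality is restored by the Last Diminisher phase of [MP25].

**Algorithm 1** (input: $0<\epsilon\le1$).

1. Put $\theta=\epsilon/2$. Apply Lemma 4.1 with precision $\theta/(2n)$ to obtain pieces $B_1,\dots,B_n$ of weight $(1-\theta)/n$ and a residue $R$ of weight $\theta$.
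2. For $j=1,\dots,n-1$, each remaining agent $i$ marks the shortest prefix of $R$ worth $1/n-V_i(B_j)$ to her. An agent with the leftmost mark takes $B_j$ and her prefix, and leaves.
3. The last agent takes $B_n$ and the rest of $R$.

**Theorem 4.2.** Algorithm 1 returns a proportional $\epsilon$-perfect allocation using $O(n^3\log(n/\epsilon))$ queries. Hence a $\delta$-CLB-$n$ allocation can be computed with $O(n^3\log(n/\delta))$ queries.

*Proof.* **Query complexity.** Step 1 costs $O(n^3\log(n/\epsilon))$. The values of all intervals of $R$ are known, so each mark takes one query, and each accepted cut is evaluated by the remaining agents. Step 2 therefore costs $O(n^2)$.

**Correctness.** Step 1 gives $(1-\epsilon)/n\le V_i(B_j)\le1/n$ for all $i,j$. A remaining agent values each departed bundle at most $1/n$. So before step $j$ she values the rest of $R$ at least $\sum_{r\ge j}(1/n-V_i(B_r))$. Thus all marks exist, and everyone receives at least $1/n$.

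Each bundle contains some $B_j$, so it is worth at least $(1-\epsilon)/n$ to every agent. By completeness it is worth at most $1/n+\epsilon$. For the last statement, take $\epsilon=\delta/n$. ∎

## 5 Lower Bounds

### 5.1 Consensus splitting

**Theorem 5.1.** There is an absolute constant $C$ such that the following holds for all $m,n\ge2$ and $0<\epsilon\le(mn)^{-C}$. Suppose a randomized protocol finds an $\epsilon$-splitting of $m$ measures into $n$ pieces with probability at least $1/2$, on every instance with densities in $[2/3,4/3]$. Then on some such instance its expected cost is
$$\Omega\!\left(\frac{m^2n\log(1/\epsilon)}{\log(mn\log(1/\epsilon))}\right).$$
This remains true if the protocol may also query the mirrors $V_1^-,\dots,V_m^-$.

*Proof.* Set
$$W=\lceil m^2n\ln(1/\epsilon)\rceil,\qquad D=W^{20},$$
$$H=\left\lfloor\frac{\ln(1/\epsilon)}{2\ln D}\right\rfloor-1,\qquad T=\left\lfloor\frac{m^2(n-1)(H-1)}{100}\right\rfloor.$$
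For $C$ large enough, $H\ge50$ and $W$ exceeds any fixed constant. Each of $m$, $n$, $H+1$ and $T$ is at most $W$.

We construct a random instance on which every deterministic protocol with at most $T$ basic queries and at most $T$ output cuts succeeds with probability at most $3/100$.

This implies the theorem. A protocol of expected cost $Q$, stopped when its cost exceeds $4Q$, still succeeds with probability at least $1/4$ and makes at most $8Q$ basic queries. Fixing its coins gives $8Q>T$, and $T$ has the stated order.

**The instance.** For each *layer* $s\in[H]$, put
$$h_s=D^{-2s},\qquad a_s=\frac{D^{-H-s}}{8W}.$$
Note that $h_H=8Wa_H$ and $\epsilon\le D^{-2H-2}\le a_H/D$.

The *nodes* of layer $s$ are the multiples of $h_s$ in $(0,1)$. They divide the cake into *cells*. Nodes of different layers are regarded as distinct, even when they are the same point.

For every agent $i$ and node $b$, draw an independent standard Gaussian $\xi_{i,b}$. Let $g_{i,s}$ equal $\xi_{i,b}$ at each node $b$ of layer $s$, vanish at $0$ and $1$, and be linear on each cell. Define
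$$N_i=\sum_{s=1}^Ha_sg_{i,s},\qquad N_i^{<s}=\sum_{r<s}a_rg_{i,r}.$$

A bar denotes the same function with every $\xi_{i,b}$ clipped to $[-W,W]$. The valuations are $F_i(x)=x+\bar N_i(x)$, so the mirrors have cumulative functions $x-\bar N_i(x)$. We have
$$|a_s\bar g_{i,s}|\le Wa_s,\qquad |a_s\bar g'_{i,s}|\le\frac{2Wa_s}{h_s}=\frac{D^{s-H}}4.\tag{2}$$
The slopes sum to at most $1/3$, so all densities lie in $[2/3,4/3]$.

Let $\mathcal G$ be the event that no variable is clipped. There are at most $mH/h_H\le W^2e^W$ variables, so $\Pr[\mathcal G]\ge99/100$.

**Claim 5.2.** A basic query to $V_i$ or $V_i^-$ with point $y$ can be answered by adaptively reading variables $\xi_{i,b}$ of agent $i$ only. In each layer $s$ it reads at most five nodes. They lie within $3h_s$ of $y$ and include every node within $h_s$ of $y$.

*Proof.* For an evaluation, read the nodes within $2h_s$ of $y$.

For an inversion at value $v$, let $y_s$ be the solution when only the first $s$ layers are used, so that $y_0=v$ and $y_H=y$. By (2), layers $s,\dots,H$ contribute at most $h_s/6$ in absolute value, and all partial sums have slope at least $2/3$. Hence $|y_r-y_{s-1}|\le h_s/4$ for $r\ge s$.

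For $s=1,\dots,H$ in turn, read the nodes within $2h_s$ of $y_{s-1}$. This determines layer $s$ on the window $[y_{s-1}-h_s,\,y_{s-1}+h_s]$. The windows are nested and the $s$-th contains $y_s$, so $y_s$ can be computed. ∎

At most $M=5W^2$ nodes are ever read. We may therefore generate the instance lazily from an $m\times M$ array $X$ of independent standard Gaussians. When a node is first read, for any agent, it receives the next unused column of $X$. We call the index of that column its *name*. Nodes that are never read receive fresh independent values.

**Landmarks.** Put $q=\lfloor m/2\rfloor$. Initially the landmarks are $0$ and $1$, and both count as earlier than all others. A *gap* is an open interval between consecutive landmarks. Whenever a gap contains the points of $q$ queries, counted with multiplicity, we make a median of these points a new landmark.

A new gap contains at most $\lfloor q/2\rfloor$ query points, so it receives at least $\lceil q/2\rceil$ more before it is split. The final number $L$ of landmarks therefore satisfies
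$$L\le L_0:=2+6T/m\qquad\text{and}\qquad L\le T+2\le2W.$$

Two further facts will be used.

- No gap ever contains more than $q$ query points. So at least $m-q\ge m/2$ agents have not been queried in it.
- Every landmark other than $0$ and $1$ is a query point. So from its creation on, the nodes of the cells containing it have names.

Call a final gap *mixed* if it contains two intervals of length $10h_H$ that lie in different output pieces. Let $\mathcal S$ be the event that $\mathcal G$ holds, the protocol succeeds, and no gap is mixed.

**Claim 5.3.** The protocol succeeds with probability at most $\Pr[\mathcal S]+2/100$.

*Proof.* Suppose a gap is mixed, with one of the two intervals in $A_j$. Each of the two intervals contains a cell of layer $H$ at distance at least $4h_H$ from its ends.

Moving from one of these cells to the other, the fraction of the current cell that lies in $A_j$ goes from $1$ to $0$. It changes at most $2T$ times, because there are at most $T$ cuts. So it changes by at least $1/(2W)$ across some node $b$.

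By Claim 5.2, only queries with points in this gap can read $b$. Hence some $\xi_{i,b}$ was never read. On $\mathcal G$, the value $V_i(A_j)$ is an affine function of $\xi_{i,b}$ with slope at least $a_H/(2W)$ in absolute value.

Condition on the run and on all other variables. This affine function is within $\epsilon$ of $1/n$ with probability at most $4W\epsilon/a_H\le4W/D\le1/100$. Adding the probability that $\mathcal G$ fails proves the claim. ∎

On $\mathcal S$ we round the output to the landmarks. The cuts and landmarks divide the cake into at most $3W$ intervals. Within a gap, all such intervals of length at least $10h_H$ lie in one piece. We call that piece the *owner* of the gap, choosing arbitrarily if there is no such interval.

Let $A'$ be the allocation that gives each gap to its owner. It differs from $A$ on a set of length at most $30Wh_H$. Thus, for all $i$ and all $J\subseteq[n]$,
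$$\left|V_i(A'_J)-\frac{|J|}n\right|\le n\epsilon+40Wh_H\le321W^2a_H.\tag{3}$$
Moreover, every $A'_j$ has length at least $1/(2n)$.

**Clusters.** A final gap is *$s$-long* if it is longer than $5h_s$. The $s$-long gaps divide the landmarks into runs, which we call *$s$-clusters*. An $s$-cluster has diameter at most $10Wh_s$. It is *interior* if it contains neither $0$ nor $1$. The *anchor* $z_K$ of a cluster $K$ is its earliest landmark.

For $s<H$, the *children* of an $s$-cluster are the $(s+1)$-clusters it contains. A cluster is *branching* if it has more than one child. The clusters of all layers form a forest with at most $L$ leaves. Hence the branching clusters have at most $2L$ children **in all layers together**.

For $J\subseteq[n]$ and a cluster or single landmark $K$, define the *charge*
$$\chi_J(K)=\mathbf 1[\text{the gap just left of }K\text{ has owner in }J]-\mathbf 1[\text{the gap just right of }K\text{ has owner in }J].$$
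A missing gap contributes $0$. The charge of a cluster is the sum of the charges of its children, and also the sum of the charges of its landmarks. On $\mathcal G$,
$$V_i(A'_J)=|A'_J|+\sum_{\text{landmarks }z}\chi_J(z)N_i(z).\tag{4}$$

**Tests.** Fix $s\le H-1$. Form a multigraph on $[n]$ with one edge for each interior $s$-cluster, joining the owners of the two adjacent gaps. Every piece owns an $s$-long gap, since $1/(2n)>10Wh_1$. Reading these gaps from left to right gives a walk through all vertices, so the multigraph is connected.

Build a spanning tree greedily, considering clusters with later anchors first. Call its $n-1$ edges *tested*. For a tested cluster $K$, let $J(K)$ be one side of the tree after $K$ is removed. The greedy rule gives the following property.

> **(P)** $\chi_{J(K)}(K)=\pm1$, and every other $s$-cluster with nonzero charge for $J(K)$ has an earlier anchor than $K$.

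For an $(s+1)$-cluster $K''$, the number $g_{i,s}(z_{K''})$ is a convex combination of the values at the two ends of a cell of layer $s$. If $K''$ is an only child, let $\tilde g_i(K'')=g_{i,s}(z_{K''})$. Otherwise, let $\tilde g_i(K'')$ be the same combination with the weights rounded to multiples of $1/D$, keeping their sum equal to $1$. Clusters anchored at $0$ or $1$ get $\tilde g_i=0$.

For a tested $s$-cluster $K$, with $J=J(K)$, define
$$Z_i(K)=\sum_{s\text{-clusters }K'}\chi_J(K')\,N_i^{<s}(z_{K'})\;+\;a_s\sum_{(s+1)\text{-clusters }K''}\chi_J(K'')\,\tilde g_i(K'').\tag{5}$$

**Claim 5.4.** On $\mathcal S$, every tested $s$-cluster $K$ satisfies $|Z_i(K)-Z_{i'}(K)|\le W^4a_s/D$ for all agents $i,i'$.

*Proof.* We pass from the sum in (4) to (5) in four steps. We bound each error using (2) and $L\le2W$.

- In layers before $s$, move each landmark to the anchor of its $s$-cluster. These layers have total slope at most $D^{s-1-H}/2$, so the error is at most $80W^3a_s/D$.
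- In layer $s$, move each landmark to the anchor of its $(s+1)$-cluster. The error is at most $40W^3a_s/D^2$.
- Round the weights. The error is at most $4W^2a_s/D$.
- Drop the layers after $s$. The error is at most $4W^2a_s/D$.

Combine these bounds with (3) and $a_H\le a_s/D$. Every $Z_i(K)$ is then within $100W^3a_s/D$ of $|J|/n-|A'_J|$, which does not depend on $i$. ∎

**Descriptions.** The *description* of a run in $\mathcal S$ records the following.

- The number $L$, and the order of creation of the landmarks, listed from left to right.
- For each gap, its owner and the first layer, if any, in which it is long.
- For each child $K''$ of a branching cluster, the names of the two nodes in $\tilde g_i(K'')$ and their rounded weights. A null name stands for a term that is identically zero.

The description contains no real numbers. It determines all clusters, charges and tested clusters, the sets $J(K)$, and which landmark in order of creation is each anchor.

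There are at most $2L$ records of the third kind, each with at most $(M+1)^2(D+1)\le W^5D$ possibilities. So the number of descriptions is at most
$$2W\,\bigl(2W\cdot W\cdot W\cdot(W^5D)^2\bigr)^{L_0}\le D^{3L_0}.\tag{6}$$

**Claim 5.5.** For each fixed description, the probability that $\mathcal S$ holds and the run has this description is at most $D^{-\frac38m(n-1)(H-1)}$.

*Proof.* We run a verifier alongside the protocol. It knows the description, and it may reveal linear forms in the rows of $X$. The protocol's own reads are also such forms, namely single entries.

The verifier handles a tested cluster $K$ immediately after its anchor is created. Tested clusters with the same anchor are handled in increasing order of layer.

*The form is known in time.* When $K$ is handled, (5) is a known linear form $Z_i(K)=\langle\gamma,X_i\rangle$ in the $i$-th row of $X$. Indeed, by (P), every anchor with a nonzero coefficient in the first sum has already been created. In the second sum, an only child has the same charge and anchor as its parent, so the same applies. All remaining terms are specified by the description.

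Let $s$ be the layer of $K$. Let $e\in\{0,1\}^M$ indicate the names of the nodes in $\tilde g_i(K'')$, over all children $K''$ of $K$. This vector is also known: from the description if $K$ is branching, and from $z_K$ otherwise.

The verifier rejects unless all of the following hold.

1. $\|e\|^2\le4W$ and $\langle\gamma,e\rangle=\pm a_s$.
2. For at least $m-q$ agents $i$, the vector $e$ is orthogonal to every form previously revealed in row $i$.
3. After it reveals $Z_1(K),\dots,Z_m(K)$, these numbers satisfy the conclusion of Claim 5.4.

It also rejects if a form is undefined, or if the run ends before all $(n-1)(H-1)$ tests are handled.

*A run in $\mathcal S$ with the given description is accepted.* Condition 3 is Claim 5.4.

Distinct $s$-clusters are more than $5h_s$ apart, so the layer-$s$ cells containing their landmarks share no nodes. Each child of $K$ puts total weight $1$ on the support of $e$. Consequently, for any $J$,
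$$\text{the second sum in (5), formed with }J\text{ in layer }s,\text{ has inner product }a_s\chi_J(K)\text{ with }e.\tag{7}$$
The first sum involves only earlier layers. So (P) and (7) give $\langle\gamma,e\rangle=\pm a_s$. Also $\|e\|^2\le2L\le4W$, which proves condition 1.

For condition 2, consider first the protocol's reads. A node in the support of $e$ can be read only by a query within $4h_s$ of a landmark of $K$. Just before $z_K$ was created, there was no landmark within $5h_s$ of the convex hull of $K$. So all such queries lie in the gap that $z_K$ split, and at least $m-q$ agents have not been queried there.

Now consider the form revealed for an earlier tested cluster $K_1$, of layer $s_1$.

- If $s_1<s$, the form involves no node of layer $s$.
- If $s_1=s$, then $K$ has a later anchor than $K_1$. Property (P) gives $\chi_{J(K_1)}(K)=0$, and (7) gives orthogonality.
- If $s_1>s$, then $K_1$ was handled before $z_K$ was created. Its layer-$s$ terms are evaluated at landmarks that existed at that time. These landmarks lie outside $K$, so their nodes avoid the support of $e$.

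This proves condition 2.

*Acceptance is unlikely.* This part assumes nothing about the correctness of the description. Suppose conditions 1 and 2 hold at some test, and choose exactly $m-q$ agents as in condition 2. First reveal $Z_i(K)$ for the other $q\ge1$ agents, and take one of these values as a reference.

After adaptively revealing linear forms of a standard Gaussian vector, its component orthogonal to those forms is still standard Gaussian. So for the chosen agents, the variables $\langle e,X_i\rangle/\|e\|$ are independent standard Gaussians given everything revealed. They are also independent of the components of the rows orthogonal to $e$.

Condition on those components too. Then the chosen $Z_i(K)$ are independent Gaussians with standard deviation $a_s/\|e\|\ge a_s/\sqrt{4W}$. Each is within $W^4a_s/D$ of the reference with probability at most $W^5/D=D^{-3/4}$.

Thus each test is passed with conditional probability at most $D^{-3(m-q)/4}\le D^{-3m/8}$. There are $(n-1)(H-1)$ tests, and the claim follows. ∎

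Finally, put $Y=m(n-1)(H-1)$, so that $Y\ge98$. By the choice of $T$, we have $3L_0\le6+0.18\,Y$. By (6) and Claim 5.5,
$$\Pr[\mathcal S]\le D^{\,6+0.18Y-0.375Y}\le1/100.$$
By Claim 5.3, the protocol succeeds with probability at most $3/100$. Theorem 5.1 follows. ∎

### 5.2 Perfection and the CLB hierarchy

**Corollary 5.6.** There is an absolute constant $C$ such that, for protocols that succeed with probability at least $1/2$, the worst-case expected cost is:

1. $\Omega(n^3\ell(n,\epsilon))$ for $\epsilon$-perfect allocations, when $n\ge2$ and $\epsilon\le n^{-C}$;
2. $\Omega(n^3\ell(n,\delta))$ for $\delta$-CLB-$k$ allocations, when $n\ge9$, $3\le k\le n$ and $\delta\le n^{-C}$.

For zero-error protocols, both bounds hold for the number of queries alone.

*Proof.* Part 1 is Theorem 5.1 with $m=n$.

For part 2, take $m=\lfloor(n-1)/4\rfloor\ge2$ and build the instance of Theorem 3.1. Each query to it is a query to some $V_t$, a query to its mirror, or a query whose answer is already known. A $\delta$-CLB-$k$ allocation is $\delta$-CLB-$3$, and is therefore a $33n\delta$-splitting. Now apply Theorem 5.1.

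The last statement follows from Observation 2.1. ∎

Letting $\delta\to0$ shows that, for $n\ge9$, exact super envy-freeness has no protocol with bounded expected cost, even when failure is allowed with probability $1/2$.

### 5.3 The second level

The reduction of Theorem 3.1 uses sets of size three. For sets of size two we argue directly, and this argument also works at a much coarser precision.

**Theorem 5.7.** For $\delta,\epsilon\le1/n^2$, every zero-error protocol for $\delta$-CLB-$2$ allocations or for $\epsilon$-perfect allocations makes $\Omega(n^3)$ queries. This holds on one fixed instance, in every terminating run.

*Proof.* Divide the cake into consecutive intervals $R_1,\dots,R_n$ of length $1/n$. Agent $i$ has density $c/2$ on $R_i$ and density $c$ elsewhere, where $c=2n/(2n-1)$. Put $\beta=(1/n-1/n^2)/c$. Both notions imply
$$V_i(A_i)\ge c\beta,\qquad V_i(A_i\cup A_j)\ge2c\beta\quad(j\ne i).\tag{8}$$

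We first show that the allocation is highly fragmented. Put $e_j=|A_j|-\beta$. By (8) we have $e_j\ge0$, and $\sum_je_j=1-n\beta\le3/(2n)$. Call an index $j$ *good* if $e_j\le15/n^2$. At least $0.9n$ indices are good.

For $r\ne j$, agent $r$ values $A_r\cup A_j$ at most $c\,(|A_r|+|A_j|-\frac12|A_j\cap R_r|)$. By (8), it follows that $|A_j\cap R_r|\le2(e_r+e_j)$. For $r=j$, the same bound follows from the first inequality in (8). Hence
$$|A_j\cap R_r|\le60/n^2\qquad\text{for good }j\text{ and }r.\tag{9}$$

Next we show that each good agent $i$ must have examined the fragments. The points of her queries divide the cake into intervals. For $j\ne i$, let $U_j$ be the union of those intervals that are contained in $A_i\cup A_j$, up to endpoints.

In each of her other intervals, almost all of her mass can be moved outside $A_i\cup A_j$ without changing any answer. The protocol never errs, so (8) forces $V_i(U_j)\ge2c\beta$. Thus $|U_j|\ge2\beta$, and
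$$|U_j\cap A_j|\ge2\beta-|A_i|=\beta-e_i\ge\frac1n-\frac{17}{n^2}.$$

For large $n$, the disjoint sets $U_j\cap A_j$ over good $j\ne i$ have total length at least $0.8$. At least $0.7$ of this length lies in regions $R_r$ with $r$ good.

Each interval of agent $i$ contributes to at most one of these sets. By (9), its intersection with a good region contributes at most $60/n^2$. So her intervals have at least $n^2/90$ nonempty intersections with the regions, and she has at least $n^2/90-n$ intervals.

Each query adds at most two points, so agent $i$ was queried $\Omega(n^2)$ times. Summing over the good agents proves the theorem. ∎
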